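\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathfrak d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The exact decay rate of edge states]{The exact decay rate of Robin and Steklov edge states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact exponential rate at which Steklov eigenfunctions, and Robin eigenfunctions of non-positive energy, decay near an analytic boundary, in every dimension. The result is a two-sided pointwise estimate on spectral clusters, sharp up to a constant factor. In the Steklov case the rate is attained by individual eigenfunctions when the geodesic flow of the boundary is ergodic. This leads to an exact asymptotic law for their real nodal sets.
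\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation: an Agmon distance for the Steklov problem}

Throughout, $\Omega$ is a compact connected real-analytic Riemannian manifold of dimension $n\ge2$ with non-empty analytic boundary $\Gamma$. The basic example is the closure of a bounded analytic domain in $\R^n$. For $m\ge0$ we consider the problem
\begin{equation}\label{eq:Robin}
(-\Delta+m^2)u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\mu u\ \text{ on }\Gamma,
\end{equation}
where $\nu$ is the outward unit normal. Let $\mathcal P_m$ be the Poisson operator of $-\Delta+m^2$, and let $\Lambda_m=\partial_\nu\mathcal P_m$ be the Dirichlet to Neumann operator. We choose a real orthonormal basis $(\phi_j)$ of $L^2(\Gamma)$ with $\Lambda_m\phi_j=\mu_j\phi_j$, and we put $u_j=\mathcal P_m\phi_j$.

For $m=0$ the $u_j$ are the Steklov eigenfunctions. In general they are the edge states, of energy $-h^2m^2$, of the semi-classical Robin Laplacian studied by Helffer and Kachmar \cite{HK}, with $h=\mu^{-2}$.

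For $x$ near $\Gamma$, let $t=t(x)$ be the distance to $\Gamma$ and $p=p(x)$ the nearest boundary point. We denote by $\II$ the second fundamental form of $\Gamma$, positive for a ball, and by $\kappa_1\le\dots\le\kappa_{n-1}$ its eigenvalues.

Hislop and Lutzer \cite{HL} conjectured that Steklov eigenfunctions decay like $e^{-\mu_jt}$. Exponential decay was proved by Polterovich, Sher and Toth \cite{PST} for $n=2$. Galkowski and Toth \cite{GT} proved the conjecture to first order in $t$, in all dimensions. For $\epsilon>0$ and $t$ small they obtained
\begin{equation}\label{eq:GT}
|u_j(x)|\le C\mu_j^{\frac{n-2}2+\frac14}\exp\Big(-\mu_j\big(t+(\tfrac12\kappa_1-\tfrac32-\epsilon)t^2\big)\Big).
\end{equation}
They noted that this exponent is not optimal, the quadratic coefficient being $\frac12\kappa_1$ in their examples. Lower bounds of the form $e^{-\mu_j(t+O(t^2))}$, for $L^2$ norms over parallel hypersurfaces, are proved in \cite{GT2,WaZ}. Warped products are treated by separation of variables in \cite{DHN}.

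Helffer and Kachmar obtained the exponent $(1-\epsilon)\mu t$ uniformly in $m$. On the basis of the annulus, they suggested in \cite[Sec.~1.1]{HK} that the true rate is given by a modified distance to the boundary, which involves the curvature. Our purpose is to find this function and to prove that it is exact.

\subsection{Decay of eigenfunctions}

Let $r$ be the Riemannian distance of $\Gamma$, and fix a small $r_0>0$. Take $\alpha\in[-1,1]$, and a point $y\in\Gamma$ with $r(p(x),y)$ comparable to $r_0$. By the Cauchy--Kovalevskaya theorem, for small $t(x)$ there is a unique analytic solution $S_\alpha(x,y)$ of
\begin{equation}\label{eq:eik}
\langle\nabla_xS_\alpha,\nabla_xS_\alpha\rangle=\alpha^2-1,\qquad
S_\alpha|_\Gamma=\alpha\, r(\cdot,y),\qquad \partial_tS_\alpha|_\Gamma=i .
\end{equation}
Here the metric is extended complex bilinearly. One should think of $e^{i\mu S_\alpha}$ as the evanescent tail of a surface wave emitted at $y$. For $\omega$ in the unit sphere $S_p\Gamma$, with $p=p(x)$, we define
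\begin{equation}\label{eq:def-d}
\psi_\alpha(x,\omega)=\Im S_\alpha\big(x,\exp_p(r_0\omega)\big),\qquad
\dd_\alpha(x)=\min_{\omega\in S_p\Gamma}\psi_\alpha(x,\omega).
\end{equation}
We shall see that $\dd_\alpha$ is independent of $r_0$ and that
\begin{equation}\label{eq:Taylor}
\begin{aligned}
\psi_\alpha(x,\omega)&=t+\tfrac12\alpha^2\,\II_p(\omega,\omega)\,t^2+O(\alpha^2t^3),\\
\dd_\alpha(x)&=t+\tfrac12\alpha^2\kappa_1(p)\,t^2+O(\alpha^2t^3).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:main}
There exist positive constants $t_0,L,C$ with the following property. Let $m\ge0$, $\mu\ge\max(m,2L)$ and $\alpha=\sqrt{1-m^2/\mu^2}$. Then, whenever $t(x)\le t_0$,
\[
C^{-1}\mathcal E(x)\le\sum_{|\mu_j-\mu|\le L}|u_j(x)|^2\le C\,\mathcal E(x),
\]
where
\[
\mathcal E(x)=\mu^{n-2}\big(\alpha^2+\mu^{-1}\big)^{\frac{n-3}2}\int_{S_{p(x)}\Gamma}e^{-2\mu\psi_\alpha(x,\omega)}\,d\omega .
\]
Moreover $\mu_j\ge m-L$ for all $j$, so every large eigenvalue belongs to one of these clusters.
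\end{theorem}

The estimate is uniform up to the boundary. It is also uniform over the whole non-positive Robin spectrum, from its bottom ($\alpha=0$, where $\dd_0=t$) to the Steklov case ($\alpha=1$). In the latter case we write $S=S_1$ and $\dd=\dd_1$. For $m=0$, $\mu_j>0$ and $t(x)\le t_0$, the theorem gives
\begin{equation}\label{eq:rate}
|u_j(x)|\le C\mu_j^{\frac{n-2}2}e^{-\mu_j\dd(x)},\qquad
\limsup_{j\to\infty}\frac{\log|u_j(x)|}{\mu_j}=-\dd(x).
\end{equation}

In Euclidean space $\dd$ has a simple description. The Grauert tube of small radius $\tau$ is the subset $\Gamma_\tau=\{\exp(iv):v\in T\Gamma,\ |v|<\tau\}$ of the complexification $\Gamma_\C$, where $\exp$ is the exponential map of $\Gamma$.

\begin{theorem}\label{thm:cone}
Assume that $\Omega\subset\R^n$ and $m=0$.
\begin{enumerate}[\rm(a)]
\item For small $t(x)>0$, $\dd(x)$ is the largest $\tau$ such that $\Gamma_\tau$ does not meet the cone $\{\zeta\in\C^n:\sum_l(\zeta_l-x_l)^2=0\}$.
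\item The inequality $\limsup_j\mu_j^{-1}\log|u_j(x)|\le-t(x)$ holds for all $x$ near $\Gamma$ if and only if all the principal curvatures of $\Gamma$ are positive everywhere.
\end{enumerate}
\end{theorem}

\begin{remarks}\rm~\\
{\bf 1.} Part (b) decides when the Hislop--Lutzer rate holds literally near the boundary. Convexity is not enough.\smallskip\\
{\bf 2.} In the unit ball, (a) gives $\dd(x)=-\log|x|$. In the plane it gives $\dd(\gamma(s))=|\Im s|$, where $\gamma$ is the holomorphic continuation of an arc-length parametrization of $\Gamma\subset\C$. This is the rate of the quasi-modes of \cite{PST}. The minimization over directions is specific to $n\ge3$.\smallskip\\
{\bf 3.} As in \cite{GT}, the results concern a collar of $\Gamma$, whose width does not depend on $\mu$ or $m$. We do not determine the rate deep inside $\Omega$.
\end{remarks}

\subsection{Individual eigenfunctions and distribution of nodal sets}

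In this subsection $m=0$. A given sequence of eigenfunctions may decay faster than $e^{-\mu\dd}$, as $\Re(x_1+ix_2)^k$ does in a three dimensional ball. We show that $\dd$ is nevertheless the typical rate. We consider sequences of pairs $(u,\mu)$, with $\mu\to\infty$, of the following two kinds.
\begin{itemize}
\item[(E)] Subsequences of $(u_j,\mu_j)$ such that every semi-classical measure of the traces $\phi_j$ has support equal to $S^*\Gamma$.
\item[(R)] The random waves $u=\sum_{|\mu_j-\mu|\le L}g_ju_j$, $\mu\in\mathbb N$, where the $g_j$ are independent standard Gaussian variables.
\end{itemize}
Case (R) needs no dynamical assumption. If the geodesic flow of $\Gamma$ is ergodic, then (E) holds along a subsequence of density one, by quantum ergodicity for first order elliptic operators \cite{Su}. Such domains exist in $\R^3$: the Anosov condition is open, so one can take analytic approximations of the surfaces of \cite{DP}.

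\begin{theorem}\label{thm:indiv}
If $t_0$ is small enough, then in case {\rm(E)}, and almost surely in case {\rm(R)},
\[
\mu^{-1}\log|u|\longrightarrow-\dd\quad\text{in }L^1_{\rm loc}(\{0<t<t_0\}).
\]
\end{theorem}

For a small constant $c_0>0$, let
\[
\mathcal R=\{x:\ 0<t(x)<t_0,\ \ t(x)<c_0(\kappa_2-\kappa_1)(p(x))\},
\]
the last condition being omitted if $n=2$. For $n=3$, this set contains a one-sided neighborhood of every non-umbilic point. By Lemma~\ref{lem:real} below, $\dd$ is analytic on $\mathcal R$, and the minimum in \eqref{eq:def-d} is attained there at exactly two points $y_\pm=\exp_p(r_0\omega_\pm)$. The vector
\[
\xi(x)=\Re\nabla_xS(x,y_+)=-\Re\nabla_xS(x,y_-)
\]
is defined up to sign. It is orthogonal to $\nabla\dd$ and has the same length. As $t\to0$, it tends to the principal direction associated with $\kappa_1$.

\begin{theorem}\label{thm:nodal}
In case {\rm(E)}, and almost surely in case {\rm(R)},
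\[
\frac1\mu\int_{\{u=0\}}\chi\Big(x,\frac{\nabla u}{|\nabla u|}\Big)\,d\mathcal H^{n-1}
\longrightarrow\frac1\pi\int_{\mathcal R}\chi\Big(x,\frac{\xi}{|\xi|}\Big)\,|\nabla\dd|\,dx
\]
for every continuous compactly supported function $\chi$ on the unit sphere bundle of $\mathcal R$ which is even on the fibers.
\end{theorem}

Thus the nodal volume has limiting density $\pi^{-1}|\nabla\dd|$, and the nodal set becomes perpendicular to a fixed line field. This happens even when the boundary values are equidistributed in all directions. For ergodic Laplace eigenfunctions, Zelditch \cite{Z1} found the limit distribution of the \emph{complex} zeros, and we borrow from him the use of plurisubharmonic compactness. Here the real zeros can be reached because the decay selects a single boundary geodesic for each point of $\mathcal R$.

\subsection*{Organization of the paper}
\begin{itemize}
\item[--] Sec.~\ref{sec:comp} compares $\Lambda_m$ with $\sqrt{-\Delta_\Gamma+m^2}$ in exponentially weighted spaces.
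\item[--] Sec.~\ref{sec:phase} studies the phase $S_\alpha$ and deduces Theorem~\ref{thm:cone} from \eqref{eq:rate}.
\item[--] Sec.~\ref{sec:WKB} writes the extension of a Laplace eigenfunction of $\Gamma$ as a superposition of evanescent waves.
\item[--] Secs.~\ref{sec:main}, \ref{sec:indiv} and \ref{sec:nodal} contain the proofs of Theorems~\ref{thm:main}, \ref{thm:indiv} and \ref{thm:nodal}.
\end{itemize}

\section{Comparison with the Laplacian of the boundary}\label{sec:comp}

We put $d=n-1$, $P=-\Delta+m^2$, $A=\sqrt{-\Delta_\Gamma}$ and $A_m=\sqrt{A^2+m^2}$. Let $(e_k)$ be a real orthonormal basis of $L^2(\Gamma)$ with $Ae_k=\sigma_ke_k$. We use freely the crude bounds $\#\{k:\sigma_k\le\sigma\}\le C(1+\sigma)^d$ and $\|e_k\|_\infty\le C(1+\sigma_k)^d$. Norms without a subscript are $L^2$ norms. \emph{Constants never depend on $m$.}

In a collar $\{t\le2t_1\}$ the metric reads $dt^2+g_t$, with $g_t=g_0-2t\,\II+O(t^2)$.

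\subsection{Analyticity}
We rely on two classical results.

\smallskip\noindent{\bf(F1)} (Morrey--Nirenberg \cite{MN}.) Let $U\subset\Omega$ be relatively open and $K\subset U$ compact. If $Pv=0$ in $U$ and $v=0$ on $U\cap\Gamma$, then $v$ extends holomorphically to a fixed complex neighborhood of $K$, where $|v|\le C\sup_U|v|$.

Uniformity in $m$ follows by applying the statement for harmonic functions to $v(x)\cos(mx_{n+1})$. This addition of a variable is the device used in \cite{HK}.

\smallskip\noindent{\bf(F2)} (Boutet de Monvel \cite{BdM}; proofs are in \cite{Le,St,Z2}.) For small $\tau>0$ and all $s\in\R$, the operator $e^{-\tau A}$ is an isomorphism from $H^s(\Gamma)$ onto the space of holomorphic functions in $\Gamma_\tau$ with boundary values in $H^{s+(d-1)/4}(\partial\Gamma_\tau)$.

\begin{lemma}\label{lem:crude}
We have $|\mathcal P_mf(x)|\le Ce^{-mt(x)}\|f\|_\infty$ for $t(x)\le t_1$. For each compact set $K\subset\Omega\setminus\Gamma$, there exist $\tau,C>0$ such that $\sup_K|\mathcal P_mf|\le C\|e^{-\tau A}f\|$.
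\end{lemma}

\begin{proof}
Extend $t$ from $\{t\le t_1\}$ to a smooth function $\tilde t$ with $|\nabla\tilde t|\le1$, and let $k=\sup|\Delta\tilde t|$. Then $Pe^{-(m-k)_+\tilde t}\ge0$, so the first bound follows from the maximum principle.

The Dirichlet Green functions satisfy $0\le G_m\le G_0$. For $x\in K$, apply (F1) to $G_m(x,\cdot)$ near $\Gamma$. It shows that the Poisson kernel $\mathcal K_x=-\partial_\nu G_m(x,\cdot)$ is holomorphic and uniformly bounded in a fixed tube. By (F2), $\|e^{\tau A}\mathcal K_x\|\le C$ for some $\tau>0$.
\end{proof}

\subsection{An Agmon estimate in the frequency variable}

\begin{proposition}\label{prop:freq}
The operator $B=\Lambda_m-A_m$ is bounded uniformly in $m$, and there exists $\tau_1>0$ such that
\[
\|e^{\tau A_m}e^{-\tau\Lambda_m}\|\le C\qquad(-\tau_1\le\tau\le\tau_1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the conjugated Dirichlet problem.}
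Let $Q$ be an analytic differential operator of order $k$ on $\Gamma$, and let $Q_\tau=e^{\tau A}Qe^{-\tau A}$. By (F2), applied to $Q$ and to its adjoint, $Q_\tau:H^k\to L^2$ is bounded on two lines $\Re\tau=\pm\tau_*$. The three lines theorem and Cauchy's inequality give $\|Q_\tau-Q\|_{H^k\to L^2}\le C|\tau|$ for small $\tau$.

On $\mathcal C=\Gamma\times(0,t_1)$ we have $P=-\partial_t^2+H\partial_t-\Delta_{g_t}+m^2$, where $H$ is an analytic function. Put $D=(1+A_m^2)^{1/2}$ and
\[
\|v\|_{*}=\|\partial_t^2v\|+\|D\partial_tv\|+\|D^2v\|.
\]
The operator $P:H^2\cap H^1_0(\mathcal C)\to L^2(\mathcal C)$ is invertible. Since $m^2\|v\|\le C\|Pv\|$, elliptic regularity gives $\|v\|_*\le C\|Pv\|$. We have just seen that $\|(P_\tau-P)v\|\le C|\tau|\,\|v\|_*$. Hence $P_\tau$ is uniformly invertible for $|\tau|\le\tau_0$, if $\tau_0$ is small. For such real $\tau$, and $v\in H^2\cap H^1_0(\mathcal C)$, we obtain
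\begin{equation}\label{eq:weighted}
\|e^{\tau A}v\|_*\le C\|e^{\tau A}Pv\|.
\end{equation}
Indeed, this is immediate for $\tau\le0$. If $\tau>0$ and the right side is finite, then $v=e^{-\tau A}P_\tau^{-1}e^{\tau A}Pv$ by uniqueness.

\emph{Step 2: the operator $B$.}
Let $f$ be a finite combination of the $e_k$. Let $\chi(t)$ be equal to $1$ near $0$ and to $0$ near $t_1$, and put $v=\chi\,(\mathcal P_mf-e^{-tA_m}f)$. Then $\partial_tv|_{t=0}=-Bf$ and
\[
Pv=[P,\chi](\mathcal P_mf-e^{-tA_m}f)-\chi\,(H\partial_t+\Delta_{g_0}-\Delta_{g_t})e^{-tA_m}f .
\]
By Lemma~\ref{lem:crude}, (F1) and (F2), we have $\|e^{\tau_0A}[P,\chi]\mathcal P_mf\|\le C\|e^{-\tau_0A}f\|$ after decreasing $\tau_0$. Since $\Delta_{g_0}-\Delta_{g_t}$ vanishes at $t=0$, the other terms contribute to $\|e^{\tau A}Pv\|$ at most
\[
C\|(D+tD^2)e^{-tA_m}e^{\tau A}f\|_{L^2(\mathcal C)}\le C\|D^{1/2}e^{\tau A}f\|.
\]
We combine \eqref{eq:weighted} with the trace inequality $\|D^{1/2}\partial_t\tilde v(0)\|^2\le2\|D\partial_t\tilde v\|\,\|\partial_t^2\tilde v\|$ for $\tilde v=e^{\tau A}v$. This gives
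\[
\|D^{1/2}e^{\tau A}Bf\|\le C\|D^{1/2}e^{\tau A}f\|\qquad(|\tau|\le\tau_0).
\]
Consequently
\[
\|\one_{[k,k+1)}(A)\,B\,\one_{[l,l+1)}(A)\|\le C(1+|k-l|)^{1/2}e^{-\tau_0|k-l|}.
\]
The function $\sigma\mapsto\sqrt{\sigma^2+m^2}$ is $1$-Lipschitz. By Schur's test, $B(s)=e^{isA_m}Be^{-isA_m}$ is therefore holomorphic and uniformly bounded for $|\Im s|<\tau_0/2$.

\emph{Step 3: conclusion.}
For real $s$, the operator $M(s)=e^{isA_m}e^{-is\Lambda_m}$ solves
\begin{equation}\label{eq:Dyson}
M'(s)=-iB(s)M(s),\qquad M(0)=I.
\end{equation}
The solution of this equation is holomorphic in the strip, with norm at most $e^{C|s|}$. Its matrix elements between eigenvectors of $\Lambda_m$ and of $A_m$ are those of $e^{isA_m}e^{-is\Lambda_m}$, by analytic continuation. We take $s=-i\tau$ and $\tau_1=\tau_0/4$.
\end{proof}

\section{The complex phase}\label{sec:phase}

Fix $p_0\in\Gamma$ and put
\[
\rho(y)=r(p_0,y),\qquad Y=\{r_0/2\le\rho\le2r_0\},\qquad \Sigma=\{\rho=r_0\}.
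\]
Near $p_0$ we use normal coordinates on $\Gamma$ together with $t$. In these coordinates, $X$ denotes the complex ball of radius $\delta\ll r_0$ centered at $p_0$. The radius $\delta$, and with it $t_0\ll\delta$, will be decreased finitely many times. By compactness all the constants are uniform in $p_0$.

The function $S_\alpha(z,y)$ is holomorphic in $z$ in a fixed larger ball, and analytic in $(y,\alpha)$. The \emph{ray} through $z$ is the complex integral curve of $\nabla_zS_\alpha(\cdot,y)$. It is a complex geodesic, and it meets $\Gamma_\C$ transversally at a point $\zeta=\zeta(z,y,\alpha)=O(\delta)$.

\subsection{Dependence on the source}

\begin{lemma}\label{lem:phase}
Let $z\in X$.
\begin{enumerate}[\rm(i)]
\item We have $\nabla_yS_\alpha(z,y)=\alpha(\nabla_yr)(\zeta,y)$. Hence $\langle\nabla_yS_\alpha,\nabla_yS_\alpha\rangle=\alpha^2$.
\item The function $\Im S_\alpha(z,\cdot)$ is constant along the flow of a real vector field on $Y$ which is $O(\delta)$-close to $\nabla\rho$ in $C^1$.
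\item For real $z$, $\Im S_\alpha$ is an analytic function of $\alpha^2$. The expansions \eqref{eq:Taylor} hold, the first one together with its derivatives in $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:eik} in $y$ shows that $\nabla_yS_\alpha$ is constant along rays. This is (i). Its imaginary part says that $\nabla_y\Im S_\alpha$ is orthogonal to $\Re(\nabla_yr)(\zeta,y)$, which gives (ii).

By uniqueness, $S_0=it$, and $S_{-\alpha}=-\overline{S_\alpha}$ at real points. Since $S_\alpha=\alpha r+it+O(t^2)$, equation \eqref{eq:eik} gives
\[
(\partial_tS_\alpha)^2=-1-2t\alpha^2\,\II(\nabla r,\nabla r)+O(t^2).
\]
These facts imply (iii).
\end{proof}

By (ii), the minimum of $\Im S_\alpha(z,\cdot)$ is the same on $Y$ and on each sphere $\{\rho=\text{const}\}$. It equals $\dd_\alpha(z)$ when $z$ is a real point of $\Omega$. In particular $\dd_\alpha$ does not depend on $r_0$.

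In the rest of this section $\alpha=1$. We introduce the Lipschitz function
\[
\Phi(z)=-\min_Y\Im S(z,\cdot),
\]
which equals $-\dd$ on $X\cap\Omega$. We call $z$ \emph{simple} if the minimum of $\Im S(z,\cdot)$ on $\Sigma$ is attained at only one point and is non-degenerate.

\begin{lemma}\label{lem:simple}
Simple points are dense in $X$.
\end{lemma}

\begin{proof}
Let $y_0=\exp_{p_0}(r_0\omega_0)$ minimize $\Im S(z_0,\cdot)$ on $\Sigma$. Move along the ray by solving $\dot z(\epsilon)=-i\nabla_zS(z,y_0)$, $z(0)=z_0$. For $y=\exp_{p_0}(r_0\omega)$, put
\[
V=\nabla_zS(z,y)-\nabla_zS(z,y_0)=\omega_0-\omega+O(\delta|\omega-\omega_0|).
\]
Both gradients are null vectors, so
\[
\frac{d}{d\epsilon}\big(S(z,y)-S(z,y_0)\big)=\frac i2\langle V,V\rangle .
\]
For small $\epsilon>0$ it follows that $\Im S(z(\epsilon),y)-\Im S(z(\epsilon),y_0)\ge\frac\epsilon4|\omega-\omega_0|^2$.
\end{proof}

\subsection{Minimizers at real points}

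\begin{lemma}\label{lem:real}
Let $x\in X$ be real with $t(x)>0$, and let $y\in\Sigma$ minimize $\Im S(x,\cdot)$.
\begin{enumerate}[\rm(i)]
\item There is a real unit speed geodesic $\gamma$ of $\Gamma$ with $\gamma(0)=y$ and $\zeta=\gamma(s)$, where $s=S(x,y)$. The ray has direction $\dot\gamma(s)+i\partial_t$ at $\zeta$.
\item The second intersection $y'$ of $\gamma$ with $\Sigma$ is also a minimizer, and $\nabla_xS(x,y')=-\overline{\nabla_xS(x,y)}$.
\item If $x\in\mathcal R$, there are exactly two minimizers, and they are non-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:phase}, $\nabla_yS(x,y)$ is a real unit vector. We take $\dot\gamma(0)=-\nabla_yS(x,y)$. For $\alpha=1$ the phase is constant along rays, so $r(\zeta,y)=s$. The identity $\zeta=\exp_y(-r\nabla_yr)$ extends to complex $\zeta$, and gives (i). Note that moving the source $y$ along $\gamma$ changes neither the ray nor $\nabla_xS$.

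Since $x$ is real, it also lies on the conjugate geodesic, which leaves $\gamma(\bar s)$ in the direction $-\dot\gamma(\bar s)+i\partial_t$. This is a ray for the source $y'=\gamma(\ell)$. Hence $S(x,y')=\ell-\bar s$, and (ii) follows.

For (iii) we may assume $p(x)=p_0$ and $n\ge3$. In a principal frame write $\omega=(\pm\sqrt{1-|v|^2},v)$, with $v=(v_2,\dots,v_d)$. Then
\[
2t^{-2}(\psi_1-t)=\kappa_1+\sum_{l\ge2}(\kappa_l-\kappa_1)v_l^2+O(t).
\]
If $c_0$ is small, all minimizers lie in the two caps $|v|<1/2$, and the function is strictly convex in $v$ on each cap. By (ii), each cap contains a minimizer.
\end{proof}

The properties of $\dd$ and $\xi$ listed before Theorem~\ref{thm:nodal} follow from this lemma, the identity $\nabla\dd=\Im\nabla_xS(x,y_\pm)$, and \eqref{eq:eik}.

\subsection{Proof of Theorem~\ref{thm:cone}}

Let $\mathbf n$ be the inward unit normal, extended holomorphically to $\Gamma_\C$. Let $Q$ be the intersection of $\Gamma_\C$ with the cone. Define $\tau$ on $\Gamma_\C$ by $\tau(\exp(iv))=|v|$.

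(a) Rays are now null lines. So the point $\gamma(s)$ of Lemma~\ref{lem:real} belongs to $Q$, and $\min_Q\tau\le\Im s=\dd(x)$.

Conversely, let $\zeta=\gamma(i\tau)$ minimize $\tau$ on $Q$, where $\gamma$ is a real unit speed geodesic. Then $\tau>0$. Also $\zeta$ is $O(t)$-close to $x$, because $|x-\Re\zeta|=|\Im\zeta|$. If $J$ is the Jacobi field of a family of real unit speed geodesics, then $\langle J,\dot\gamma\rangle$ is a real constant. Therefore $d\tau=\Im\langle\,\cdot\,,\dot\gamma(i\tau)\rangle$ at $\zeta$.

The non-zero null vector $x-\zeta$ has a non-zero tangential part. Hence $Q$ is a complex hypersurface of $\Gamma_\C$ near $\zeta$. By minimality, this tangential part is a complex multiple of $\dot\gamma(i\tau)$. Thus $x-\zeta$ is parallel to $\pm\dot\gamma(i\tau)+i\mathbf n$. In other words, $x$ lies on the ray from $\zeta$ for the source $y=\gamma(\mp r_0)$, and $S(x,y)=r_0\pm i\tau$. We conclude that $\dd(x)\le\Im S(x,y)\le\tau$.

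(b) By \eqref{eq:rate}, the question is whether $\dd\ge t$ near $\Gamma$. If $\kappa_1>0$ on $\Gamma$, this follows from \eqref{eq:Taylor}.

Suppose that $\II_p(\omega,\omega)\le0$ for some unit vector $\omega$, and let $\gamma$ be the corresponding geodesic. It is analytic and bounded, so it contains no straight segment. Hence
\[
\gamma(s)=p+s\omega+as^l\mathbf n(p)+O(s^{l+1}),\qquad a\ne0,\quad l\ge2,
\]
with $a<0$ if $l=2$. We can therefore choose $\vartheta\in(0,\pi)$ with $\cos l\vartheta=\operatorname{sign}a$. Let $s+i\tau\to0$ with argument $\vartheta$, and put $\zeta=\gamma(s+i\tau)$.

Let $e$ be the normalized projection of $\mathbf n(\gamma(s))$ on $(\Im\zeta)^\perp$, and put $x=\Re\zeta+|\Im\zeta|\,e$. Then $x-\zeta$ is null, so $\dd(x)\le\tau$ by (a). On the other hand, $|\Im\zeta|=\tau+O(\tau^{l+1})$ and $e=\mathbf n(\gamma(s))+O(\tau^{l-1})$. Expanding $t$ at the point $\gamma(s)+\tau\mathbf n(\gamma(s))$, we find
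\[
t(x)=\tau+a\big(\Re(s+i\tau)^l-s^l\big)+O(\tau^{l+1}).
\]
The middle term is at least $|a|\,(1-|\cos\vartheta|^l)\,\tau^l$. So $t(x)>\dd(x)$ for small $\tau$.\qed

\section{Representation by evanescent waves}\label{sec:WKB}

From now on, the parameters $\sigma,\lambda,\alpha$ are related by
\[
\lambda=\sqrt{\sigma^2+m^2},\qquad\alpha=\sigma/\lambda .
\]

\begin{proposition}\label{prop:WKB}
There exist $\delta,c,\sigma_0>0$ and amplitudes $b^0,b^1$ on $X\times Y$, holomorphic in $z$ and depending on $\sigma\ge\sigma_0$ and $m\ge0$, with the following properties. They have uniform asymptotic expansions $b^i\sim\sum_{l\ge0}\sigma^{-l}b^i_l(z,y,\alpha)$ with smooth coefficients, and $|b^0_0|\ge c$. For $q\in C_c^\infty(r_0/2,2r_0)$, set
\[
F_\sigma[q](z,y)=\sigma^{\frac{d-1}2}e^{i\lambda S_\alpha(z,y)}\big(b^0\,q(\rho(y))+\sigma^{-1}b^1\,q'(\rho(y))\big).
\]
Then, for $\sigma=\sigma_k\ge\sigma_0$ and $z\in X\cap\Omega$,
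\begin{equation}\label{eq:rep}
\Big|\Big(\int q\Big)\mathcal P_me_k(z)-\int_YF_\sigma[q](z,y)e_k(y)\,dy\Big|
\le C\|q\|_{C^1}e^{-c\sigma}\min_Y\big|e^{i\lambda S_\alpha(z,\cdot)}\big| .
\end{equation}
If $m=0$, each point of $X\cap(\Omega\setminus\Gamma)$ has a complex neighborhood, independent of $k$ and $q$, on which \eqref{eq:rep} holds for some $C$.
\end{proposition}

\begin{proof}
We may assume that $\|q\|_{C^1}\le1$.

\emph{Step 1: the formula on the boundary.}
We use Hadamard's parametrix \cite[Sec.~17.4]{Ho}. In normal coordinates $v$ centered at $p\in\Gamma$, its coefficients are
\[
U_0=(\det g_0)^{-1/4},\qquad U_{l+1}(v)=U_0(v)\int_0^1s^l\,(U_0^{-1}\Delta_\Gamma U_l)(sv)\,ds .
\]
Cauchy's inequalities give, by induction, $|U_l(v)|\le C^{l+1}l!\,(R-|v|)^{-2l}$ on a fixed complex ball $|v|<R$. This holds uniformly for complex $p$ near $\Gamma$. We assume $r_0\ll R$.

With $\varkappa=-i\sigma$ and $\beta=l+1-d/2$, put
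\[
E_l(r)=2(4\pi)^{-d/2}(r/2\varkappa)^\beta K_\beta(\varkappa r),\qquad E(p,y)=\sum_{l\le N}U_l\,E_l(r(p,y)),
\]
where $K_\beta$ is the modified Bessel function. For $r(p,y)<4r_0$ we have
\[
(-\Delta_y-\sigma^2)E=\delta_p-(\Delta_\Gamma U_N)E_N .
\]
For $\beta\ge1/2$ we use the classical formula
\[
z^\beta K_\beta(z)=\sqrt{\frac\pi2}\,\frac{e^{-z}}{\Gamma(\beta+\frac12)}\int_0^\infty e^{-s}s^{\beta-\frac12}\Big(z+\frac s2\Big)^{\beta-\frac12}ds .
\]
It gives $|e^zz^\beta K_\beta(z)|\le C^\beta(|z|+\beta)^{\beta-1/2}$. Hence
\[
|e^{-i\sigma r}E_l(r)|\le C^{l+1}\sigma^{\frac{d-3}2-l}
\qquad\big(\tfrac{d-1}2\le l\le\sigma,\ |r|\le1,\ |\arg r|\le\tfrac\pi4\big).
\]
Take $N=\lfloor\epsilon\sigma\rfloor$ with $\epsilon$ small. Then $(\Delta_\Gamma U_N)E_N=O(e^{-c\sigma})$. For $p\in X\cap\Gamma_\C$ and $y$ in a complex neighborhood of $Y$, we also use Hankel's expansion for each fixed $l$, and obtain
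\[
E=\sigma^{\frac{d-3}2}e^{i\sigma r(p,y)}a(p,y;\sigma),\qquad a\sim\sum_{l\ge0}\sigma^{-l}a_l .
\]
Here $a$ is holomorphic and $a_0$ does not vanish.

Let $\chi(y)=\int_{\rho(y)}^\infty q$. Pairing $(-\Delta_y-\sigma^2)(\chi E)$ with $e_k$ gives, for real $p$,
\[
\Big(\int q\Big)e_k(p)=\int_Ye_k\,[\Delta_y,\chi]E\,dy+O(e^{-c\sigma}).
\]
Moreover
\[
[\Delta_y,\chi]E=-2q\,\partial_\rho E-(q'+q\,\Delta_\Gamma\rho)E=\sigma^{\frac{d-1}2}e^{i\sigma r}\big(a^0q+\sigma^{-1}a^1q'\big).
\]
The amplitudes $a^0,a^1$ are of the same type as $a$. The leading term of $a^0$ is $-2ia_0\,\partial_\rho r$, which does not vanish.

\emph{Step 2: extension of the amplitudes.}
This is the analytic WKB construction, see \cite[Ch.~9]{Sj}. Let $\mathcal L=2\langle\nabla S_\alpha,\nabla\,\cdot\,\rangle+\Delta S_\alpha$, acting in $z$. By \eqref{eq:eik},
\[
e^{-i\lambda S_\alpha}Pe^{i\lambda S_\alpha}=-i\lambda\mathcal L-\Delta .
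\]
For a bounded holomorphic function $a$ on $X\cap\Gamma_\C$, define $T_la$ by
\[
\mathcal LT_0a=0,\quad T_0a|_{\Gamma_\C}=a,\qquad \mathcal LT_{l+1}a=i\Delta T_la,\quad T_{l+1}a|_{\Gamma_\C}=0 .
\]
After a holomorphic change of coordinates and conjugation by a non-vanishing function, $\mathcal L=\partial_{z_1}$ and $\Gamma_\C=\{z_1=0\}$. Cauchy's inequalities and integration in $z_1$ then give, by induction,
\[
|T_la|\le C^{l+1}l!\,(R'-|z_1|-|z'|)^{-l}\sup|a|\qquad(|z_1|+|z'|<R'),
\]
for some $R'>0$. We decrease $\delta$ and set $b^i=\sum_{l\le\epsilon\lambda}\lambda^{-l}T_la^i$, with $\epsilon$ small. Since $\lambda^{-1}=\alpha\sigma^{-1}$, these amplitudes have the stated expansions.

Let $\tilde u=\int_YF_\sigma[q]e_k\,dy$. As $\Im S_\alpha\ge t/2$ on $X\cap\Omega$, we have
\[
P\tilde u=O(e^{-c\lambda})\ \text{ on }X\cap\Omega,\qquad
f:=\Big(\int q\Big)e_k-\tilde u=O(e^{-c\sigma})\ \text{ on }X\cap\Gamma .
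\]

\emph{Step 3: comparison with the exact extension.}
Let $v_1$ solve $Pv_1=\one_{X\cap\Omega}P\tilde u$ in $\Omega$, with $v_1|_\Gamma=0$. Let $v_2=\mathcal P_m(\chi_1f)$, where the cut-off $\chi_1\in C_c^\infty(X\cap\Gamma)$ equals $1$ near $p_0$. The maximum principle and Lemma~\ref{lem:crude} give $|v_1|\le Ce^{-c\lambda}$ and $|v_2|\le Ce^{-c\sigma-mt}$. Consider
\[
v=\Big(\int q\Big)\mathcal P_me_k-\tilde u+v_1-v_2 .
\]
In a fixed half-ball centered at $p_0$, this function solves $Pv=0$, vanishes on $\Gamma$, and is $O(\sigma^d)$. By (F1), it is holomorphic and $O(\sigma^d)$ in a fixed complex ball centered at $p_0$.

That complex ball contains a fixed real ball at positive distance from $\Gamma$ in $\Omega$. There each of the four terms is $O(e^{-c\lambda})$; for the first one we take the geometric mean of the two bounds of Lemma~\ref{lem:crude}. By the two-constants theorem, applied in one variable at a time, $v=O(e^{-c\lambda})$ in a fixed neighborhood of $p_0$, with a smaller $c$. So the left side of \eqref{eq:rep} is $O(e^{-c\lambda}+e^{-c\sigma-mt})$ near $p_0$.

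The constant $c$ being now fixed, we decrease $\delta$ so that $\delta\ll c$. Since $\lambda\Im S_\alpha\le mt+C\sigma t$ by Lemma~\ref{lem:phase}, we obtain \eqref{eq:rep}.

Finally, let $m=0$ and let $x_0\in X$ be an interior real point. In a complex ball around $x_0$, the difference in \eqref{eq:rep} is holomorphic and $O(e^{C\sigma})$. It is $O(e^{-c\sigma})$ at real points. By the two-constants theorem it is $O(e^{-c\sigma/2})$ in a smaller complex ball. This suffices, because $\Im S=O(\delta)$ on $X\times Y$.
\end{proof}

\section{Two-sided estimates}\label{sec:main}

Fix $x$ with $0<t=t(x)\le t_0$, and take $p_0=p(x)$. The case $t=0$ will follow by continuity. With $\mathcal K_x$ the Poisson kernel, we have $u_j(x)=(\mathcal K_x,\phi_j)$. So we must estimate $\|\one_J(\Lambda_m)\mathcal K_x\|^2$ for $J=[\mu-L,\mu+L]$. Put
\[
I(\lambda)=\int_{S_{p_0}\Gamma}e^{-2\lambda\psi_\alpha(x,\omega)}d\omega,\qquad W(\sigma)=(1+\sigma)^{d-1}I(\lambda).
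\]
At fixed $m$ we have $\alpha^2=1-m^2/\lambda^2$, and $\lambda S_\alpha=\sigma\rho$ when $t=0$. Lemma~\ref{lem:phase} therefore gives
\begin{equation}\label{eq:slow}
\begin{gathered}
|\partial_\lambda\log I|\le Ct,\qquad \partial_\sigma\big(\lambda S_\alpha(x,y)\big)=\rho(y)+O(t),\\
\int_Y|q(\rho)|^2e^{-2\lambda\Im S_\alpha(x,y)}dy\asymp\|q\|^2I(\lambda).
\end{gathered}
\end{equation}

\subsection{Clusters of the boundary Laplacian}

\begin{lemma}\label{lem:cluster}
If $t_0$ is small, there exist $L_1,\sigma_1,c,C>0$ such that
\begin{align*}
\|\one_{[\sigma,\sigma+1]}(A)\mathcal K_x\|^2&\le CW(\sigma)&&(\sigma\ge0),\\
\|\one_{[\sigma-L_1,\sigma+L_1]}(A)\mathcal K_x\|^2&\ge cW(\sigma)&&(\sigma\ge\sigma_1).
\end{align*}
\end{lemma}

\begin{proof}
For bounded $\sigma$, the upper bound follows from Lemma~\ref{lem:crude}. For large $\sigma$ we replace $b^0,b^1$ by the first $2d$ terms of their expansions, so that $F_\sigma[q]=F_\sigma[q](x,\cdot)$ becomes smooth in $\sigma$. The errors in \eqref{eq:rep}, squared and summed over a window of bounded length, are then $O(\sigma^{-2}W(\sigma))$.

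Let $R_s$ be a $C^1$ family in $L^2(\Gamma)$ and $J_1$ an interval of length at least $1$. The Sobolev inequality on $J_1$ and Bessel's inequality give
\begin{equation}\label{eq:sieve}
\sum_{\sigma_k\in J_1}|(R_{\sigma_k},e_k)|^2\le2\int_{J_1}\big(\|R_s\|^2+\|\partial_sR_s\|^2\big)\,ds .
\end{equation}
Fix $q\ge0$ with $\int q=1$. The upper bound follows from \eqref{eq:rep}, \eqref{eq:slow} and \eqref{eq:sieve}, with $R_s=F_s[q]$.

For the lower bound we use $F=F_\sigma[q]$ as a quasi-mode. By \eqref{eq:slow}, $\|F\|^2\asymp W(\sigma)$. By Lemma~\ref{lem:phase}(i), the $y$-derivatives of the phase $\lambda S_\alpha$ are $O(\sigma)$, and the square of its gradient is exactly $\sigma^2$. Hence $\|(A^2-\sigma^2)F\|\le C\sigma\|F\|$, and so $\|(A-\sigma)F\|\le C\|F\|$. We can thus fix $L_1$ such that
\[
\|\one_{J_1}(A)F\|\ge\tfrac12\|F\|,\qquad J_1=[\sigma-L_1,\sigma+L_1].
\]
For $s\in J_1$, put $q_s(\rho)=e^{i(\sigma-s)\rho}q(\rho)$ and $R_s=F_s[q_s]-F$. Then $R_\sigma=0$, and \eqref{eq:slow} gives $\|\partial_sR_s\|\le C(t+\sigma^{-1})\|F\|$. For $\sigma_k\in J_1$, we apply \eqref{eq:rep} with $q_{\sigma_k}$. Up to the errors already estimated,
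\[
(F,e_k)=\Big(\int q_{\sigma_k}\Big)\mathcal P_me_k(x)-(R_{\sigma_k},e_k).
\]
Since $|\int q_s|\le1$, inequality \eqref{eq:sieve} yields
\[
\tfrac12\|F\|\le\|\one_{J_1}(A)\mathcal K_x\|+C(t+\sigma^{-1})\|F\| .
\]
It remains to take $t_0$ small and $\sigma_1$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $\lambda\ge m$, the interval $[\lambda,\lambda+1]$ corresponds to a $\sigma$-interval of length at least $1$. Its right endpoint $\sigma_+$ satisfies $\sigma_+^2\asymp(1+\lambda)(1+\lambda-m)$, and its length is comparable to $(1+\lambda)/\sigma_+$. Set
\[
\mathcal W(\lambda)=(1+\lambda)^{\frac d2}(1+\lambda-m)^{\frac{d-2}2}I(\lambda).
\]
Summing the estimates of Lemma~\ref{lem:cluster}, we get, for a fixed large $L_2$,
\begin{equation}\label{eq:Am}
\begin{aligned}
\|\one_{[\lambda,\lambda+1]}(A_m)\mathcal K_x\|^2&\le C\,\mathcal W(\lambda)&&(\lambda\ge m),\\
\|\one_{[\lambda,\lambda+L_2]}(A_m)\mathcal K_x\|^2&\ge c\,\mathcal W(\lambda)&&(\lambda\ge m+L_2).
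\end{aligned}
\end{equation}
Let $L\gg L_2$, $t_0\le1/L$ and $\mu\ge\max(m,2L)$. Let $\mathcal W_*$ be the maximum of $\mathcal W$ on $J\cap[m,\infty)$. In the estimates below, $c$ and $C$ are independent of $L$.

By \eqref{eq:slow}, $(1+\lambda)^{d/2}I(\lambda)$ varies by a bounded factor on $J\cap[m,\infty)$. As $(d-2)/2\ge-1/2$, we have $\mathcal W\ge cL^{-1/2}\mathcal W_*$ on $[\mu+L/2,\mu+L]$. Hence \eqref{eq:Am} gives
\begin{equation}\label{eq:bulk}
c\,L^{1/2}\,\mathcal W_*\le\|\one_J(A_m)\mathcal K_x\|^2\le CL\,\mathcal W_* .
\end{equation}

Replacing $A_m$ by $\Lambda_m$ only affects the ends of the window. Indeed, for $s\ge0$ and $a\in\R$, Proposition~\ref{prop:freq} implies
\[
\|\one_{[a+s,\infty)}(A_m)\one_{(-\infty,a]}(\Lambda_m)\|+\|\one_{(-\infty,a]}(A_m)\one_{[a+s,\infty)}(\Lambda_m)\|\le Ce^{-\tau_1s}.
\]
With $\Pi_l=\one_{[m+l,m+l+1)}(A_m)$ and $s_l=\operatorname{dist}(m+l,\partial J)$, it follows that
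\[
\|(\one_J(\Lambda_m)-\one_J(A_m))\Pi_l\|\le Ce^{-\tau_1s_l}.
\]
For small $t_0$, \eqref{eq:slow} and \eqref{eq:Am} give $\|\Pi_l\mathcal K_x\|^2\le Ce^{\tau_1s_l}\mathcal W_*$. Summing over $l\ge0$, we obtain
\[
\|(\one_J(\Lambda_m)-\one_J(A_m))\mathcal K_x\|\le C\,\mathcal W_*^{1/2}.
\]
We now fix $L\ge\sup_m\|B\|$ so large that the lower bound in \eqref{eq:bulk} dominates this error. Then
\[
\|\one_J(\Lambda_m)\mathcal K_x\|^2\asymp\mathcal W_*\asymp\mathcal W(\mu)\asymp\mathcal E(x).
\]
Finally, $\mu_j\ge m-\|B\|\ge m-L$.\qed

\section{Individual eigenfunctions}\label{sec:indiv}

From now on $m=0$. Let $u$ be as in (E) or (R), with trace $\phi=\sum c_ke_k$. In case (R), the Borel--Cantelli lemma shows that almost surely $\|\phi\|\le\mu^n$ for large $\mu$. By Proposition~\ref{prop:freq},
\begin{equation}\label{eq:ck}
\sum_ke^{2\tau_1|\sigma_k-\mu|}|c_k|^2\le C\|\phi\|^2 .
\end{equation}
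Let $\epsilon_0=\frac18\min(c,\tau_1)$, with $c$ from Proposition~\ref{prop:WKB}. We decrease $\delta$ so that $|\Im S|\le\epsilon_0$ on $X\times Y$.

Fix $x_0$ with $0<t(x_0)<t_0$, and take $p_0=p(x_0)$. Summing \eqref{eq:rep}, we get in a small complex ball $X_0$ around $x_0$
\begin{equation}\label{eq:sum}
\Big(\int q\Big)u(z)=\sum_{\sigma_k\ge\sigma_0}c_k\int_YF_{\sigma_k}[q](z,y)e_k(y)\,dy+O\big(\|q\|_{C^1}e^{-2\epsilon_0\mu}\big).
\end{equation}
Together with \eqref{eq:ck}, this gives
\begin{equation}\label{eq:upper}
|u(z)|\le C\mu^Ce^{\mu\Phi(z)}\qquad(z\in X_0).
\end{equation}

\subsection{A lower bound at simple points}

In this subsection $\phi$ runs through a sequence of normalized eigenfunctions of $\Lambda_0$. We put $f(s)=e^{is(A-\mu)}\phi=M(s)\phi$.

\begin{lemma}\label{lem:Egorov}
There exist $\tau_2>0$ and a nowhere vanishing symbol $a_s$, homogeneous of degree $0$ and holomorphic in $|s-r_0|<2\tau_2$, such that $\|f(s)-\Op(a_s)\phi\|\to0$ locally uniformly in $s$.
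\end{lemma}

\begin{proof}
By \cite[Ch.~12, Prop.~C.1]{Ta}, $B$ is a pseudo-differential operator of order $0$. Its principal symbol is $\mathsf b=\frac12(\II(\omega,\omega)-\operatorname{tr}\II)$, which is analytic on $S^*\Gamma$. Let $\mathsf G^s$ be the geodesic flow, and put
\[
a_s=\exp\Big(-i\int_0^s\mathsf b\circ\mathsf G^{s'}ds'\Big).
\]
This symbol is holomorphic in $s$ near $r_0$. By \eqref{eq:Dyson} and Egorov's theorem, $M(s)-\Op(a_s)$ is compact for real $s$. Since $\phi\to0$ weakly, the claim holds for real $s$. Vitali's theorem extends it to complex $s$.
\end{proof}

We also need a standard property of FBI transforms, see \cite{WuZ}.

\smallskip\noindent{\bf(F3)} Let $\theta=(y',\eta)$ range over a small open subset of $T^*\Gamma$. Let $\varphi_\theta(y)$ be smooth in $(\theta,y)$, with
\[
\varphi_\theta(y')=0,\qquad d\varphi_\theta(y')=-\eta,\qquad \Im\varphi_\theta(y)\ge c\,r(y,y')^2 .
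\]
For smooth amplitudes $b$ with a fixed compact support, put
\[
T[b]f(\theta)=\mu^{3d/4}\int e^{i\mu\varphi_\theta(y)}b(\theta,y)f(y)\,dy .
\]
Then $\|T[b]\|_{L^2\to L^2}\le C\|b\|_{C^N}$ for some $N$. Moreover $T[b']^*T[b]$ is a semi-classical pseudo-differential operator, with small parameter $\mu^{-1}$. Its principal symbol is $\mathsf j(\theta)\,(\overline{b'}b)(\theta,y')$, where $\mathsf j>0$ depends only on the phase.

\smallskip
We decrease $\delta$ so that $|S-r_0|<\tau_2/2$ on $X\times\Sigma$.

\begin{lemma}\label{lem:FBI}
Let $z_0\in X_0$ be simple, with minimizer $y_0\in\Sigma$. Suppose that the sequence $\phi$ has a semi-classical measure $\mathsf m$, and that $|u|\le e^{\mu(\Phi-\epsilon)}$ in a fixed neighborhood of $z_0$, for some $\epsilon>0$. Then $\mathsf m$ vanishes near $\theta_0=(y_0,-d_yS(z_0,y_0))\in S^*\Gamma$.
\end{lemma}

\begin{proof}
We turn \eqref{eq:sum} into an FBI transform by choosing a Gaussian $q$. For $w\in\C$ near $r_0$, let
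\[
\varphi(z,w,y)=S(z,y)+\tfrac i2(\rho(y)-w)^2 .
\]
By Lemma~\ref{lem:phase}(ii), $\Im\varphi(z_0,r_0,\cdot)$ has a unique minimum on $Y$, at $y_0$, and it is non-degenerate.

The holomorphic map $(z,w)\mapsto d_y\varphi(z,w,y_0)$ is a submersion. Indeed, at $z=p_0$ the derivatives in $z$ span the orthogonal complement of $d\rho$, and the derivative in $w$ is $-i\,d\rho$. This persists on $X$ when $\delta$ is small. So for real $\theta=(y',\eta)$ near $\theta_0$ we can choose $(z,w)$ near $(z_0,r_0)$, depending smoothly on $\theta$, such that $d_y\varphi(z,w,y')=-\eta$. The phase
\[
\varphi_\theta(y)=\varphi(z,w,y)-\varphi(z,w,y')
\]
then satisfies the assumptions of (F3) on $Y$. By Lemma~\ref{lem:phase}(ii) again,
\[
\Im\varphi(z,w,y')=\min_Y\Im\varphi(z,w,\cdot)=-\Phi(z)-\tfrac12(\Im w)^2 .
\]

Apply \eqref{eq:sum} with $q(\rho)=e^{-\mu(\rho-w)^2/2}$, cut off outside a neighborhood of $r_0$, and multiply by $e^{-i\mu\varphi(z,w,y')}$. The left side and the remainder become exponentially small. So does the contribution of those $y$ which stay away from $y'$. By \eqref{eq:ck}, the terms with $|\sigma_k-\mu|>\sqrt\mu$ contribute $O(\mu^{-\infty})$. We obtain
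\[
\sum_{|\sigma_k-\mu|\le\sqrt\mu}c_k\int e^{i\mu\varphi_\theta(y)}e^{i(\sigma_k-\mu)S(z,y)}\,\tilde b_k(\theta,y)\,e_k(y)\,dy=O(\mu^{-\infty}),
\]
where
\[
\tilde b_k=\chi\,\Big(\frac{\sigma_k}\mu\Big)^{\frac{d-1}2}\Big(b^0-\frac\mu{\sigma_k}(\rho-w)b^1\Big).
\]
Here $\chi(\theta,y)$ is a suitable cut-off, equal to $1$ near $(\theta_0,y_0)$. We choose its support so small that $|S(z,y)-s_0|\le\tau_2/2$ on it, where $s_0=S(z_0,y_0)$.

Let $b=\chi\,(b^0_0-(\rho-w)b^1_0)$. Up to an arbitrarily large negative power of $\mu$, the difference $\tilde b_k-b$ is a finite sum of fixed smooth functions multiplied by scalars which are $o(1)$ uniformly in $k$. We expand $e^{i(\sigma_k-\mu)S}$ in powers of $S-s_0$. With $f_l=f^{(l)}(s_0)/l!$, Cauchy's inequalities and (F3) give
\[
\|f_l\|\le C\tau_2^{-l},\qquad \|T[b\,(S-s_0)^l]\|\le C(1+l)^N(\tau_2/2)^l .
\]
The series therefore converges uniformly in $\mu$. The same bounds show that $\tilde b_k-b$ contributes $o(1)$, since the scalars act as functions of $A$. Hence
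\[
\Big\|\sum_{l\ge0}T[b\,(S-s_0)^l]f_l\Big\|^2\longrightarrow0 .
\]
By Lemma~\ref{lem:Egorov}, $f_l=\Op(\partial_s^la_{s_0}/l!)\phi+o(1)$ for each $l$. By (F3), the same squared norm thus tends to
\[
\int\mathsf j(\theta)\,\big|b(\theta,y')\,a_{S(z,y')}(\theta)\big|^2\,d\mathsf m(\theta).
\]
The integrand is non-negative, and positive near $\theta_0$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:indiv} in case (E)}

The functions $v=\mu^{-1}\log|u|$ are plurisubharmonic on $X_0$ and satisfy \eqref{eq:upper}. We use \cite[Thm.~4.1.9]{Ho}. From any subsequence we can extract one which has a semi-classical measure and which converges to a limit $v_\infty\le\Phi$. The convergence is in $L^1_{\rm loc}$, or locally uniform if $v_\infty\equiv-\infty$.

Suppose that $v_\infty(z_0)<\Phi(z_0)$ at a simple point. By Hartogs' lemma, the hypothesis of Lemma~\ref{lem:FBI} holds, which contradicts (E). So $v_\infty=\Phi$ at simple points. By Lemma~\ref{lem:simple} and upper semi-continuity, $v_\infty=\Phi$ everywhere. Thus $v\to\Phi$ in $L^1_{\rm loc}(X_0)$.

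It remains to restrict to real points. By \eqref{eq:upper}, the function $g=\Phi-v+C\mu^{-1}\log\mu$ is non-negative. Let $x\in X_0$ be real and let $D^+$ be the upper half-disc of small radius $\epsilon$. For $z$ within distance $\epsilon/10$ of $x+\frac{i\epsilon}2(1,\dots,1)$, let $\mathsf h_z$ be the product of the harmonic measures of the factors of $x+(D^+)^n$, seen from $z$. Since $v$ is plurisubharmonic and $\Phi$ is Lipschitz,
\[
\int g\,d\mathsf h_z\le g(z)+C\epsilon .
\]
On the real cube of side $\epsilon$ centered at $x$, we have $\mathsf h_z\ge c\,\epsilon^{-n}dx$. We average in $z$ and let $\mu\to\infty$. The upper limit of the mean of $g$ on this cube is then at most $C\epsilon$. We cover a compact set by non-overlapping cubes and let $\epsilon\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:indiv} in case (R)}

Write $u(x)=\mathsf V(x)^{1/2}g(x)$, where $\mathsf V$ is the sum in Theorem~\ref{thm:main} and $g(x)$ is a standard Gaussian variable for each $x$. By that theorem, $(2\mu)^{-1}\log\mathsf V\to-\dd$ uniformly. The second moment of $\int_{\{t<t_0\}}|\log|g(x)||\,dx$ is bounded independently of $\mu$. Since $\sum\mu^{-2}<\infty$, this integral is almost surely $o(\mu)$.\qed

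\section{The nodal sets}\label{sec:nodal}

\subsection{Counting real zeros in one variable}
We write $f^*(z)=\overline{f(\bar z)}$.

\begin{lemma}\label{lem:1D}
Let $D\subset\C$ be a disc centered on $\R$, $I=D\cap\R$ and $\Psi\in C^2(\overline D)$. For $s\in I$ put $\xi(s)=\partial_v\Psi(s+iv)|_{v=0}$. Let $f=f_\mu$ be a sequence of holomorphic functions on $D$ such that
\[
\mu^{-1}\log|f|\le\Psi+o(1)\ \text{ uniformly on }D,\qquad
\mu^{-1}\log|\Re f|\to\Psi\ \text{ a.e. on }I .
\]
Then the counting measure of the distinct zeros of $\Re f$ in $I$, divided by $\mu$, converges vaguely to $\pi^{-1}|\xi(s)|\,ds$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\mu^{-1}\log|f+f^*|$ and $\mu^{-1}\log|f|$ converge in $L^1_{\rm loc}$ to subharmonic functions $V$ and $V_1$. The normalized counting measures of their zeros converge to the Riesz measures $\varpi$ and $\varpi_1$. We have
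\[
V(z)\le\max(\Psi(z),\Psi(\bar z)),\qquad V_1\le\Psi .
\]
Both limits are at least $\Psi$ almost everywhere on $I$. By upper semi-continuity, $V=V_1=\Psi$ on all of $I$.

\emph{Upper bound.} For $s\in I$ and small $\epsilon$, Jensen's formula gives
\[
\int_0^\epsilon\varpi(D(s,\epsilon'))\,\frac{d\epsilon'}{\epsilon'}\le\frac2\pi|\xi(s)|\,\epsilon+C\epsilon^2 .
\]
Integrate against a non-negative test function of $s$, divide by $\epsilon$, and let $\epsilon\to0$. We get $\varpi|_I\le\pi^{-1}|\xi|\,ds$. This bounds every limit of the normalized counting measures of the real zeros.

\emph{Lower bound.} Jensen's formula for $V_1$ gives $\varpi_1(D(s,\epsilon))\le C\epsilon^2$ for $s\in I$. In particular $\varpi_1(I)=0$, and $|s-w|^{-1}$ is locally $\varpi_1$-integrable. Also, the non-negative function $\Psi-V_1$ has mean $O(\epsilon^2)$ on $\partial D(s,\epsilon)$. Hence
\[
\xi(s)=\lim_{\epsilon\to0}\frac1{\pi\epsilon}\int_0^{2\pi}V_1(s+\epsilon e^{i\vartheta})\sin\vartheta\,d\vartheta .
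\]
On a slightly smaller disc $D'$ with $\varpi_1(\partial D')=0$, write $V_1=\int_{D'}\log|\cdot-w|\,d\varpi_1(w)+h$ with $h$ harmonic. For the function $\log|\cdot-w|$, the expression under the limit equals $-\Im w/\max(\epsilon,|s-w|)^2$. By dominated convergence,
\begin{equation}\label{eq:xi}
\xi(s)=\partial_vh(s)-\int_{D'}\frac{\Im w}{|s-w|^2}\,d\varpi_1(w).
\end{equation}

Let $[a,b]\subset D'$, and let $\tilde f$ be $f$ with its real zeros in $D'$ divided out. By the Cauchy--Riemann equations, $-\mu^{-1}\partial_s\arg\tilde f$ is given by the right side of \eqref{eq:xi}, formed with the Riesz decomposition of $\mu^{-1}\log|f|$. The harmonic parts converge locally uniformly to $h$. The function $w\mapsto\int_a^b\Im w\,|s-w|^{-2}ds$ is bounded, and it is continuous off the $\varpi_1$-null set $[a,b]$. Therefore
\[
\mu^{-1}\big(\arg\tilde f(b)-\arg\tilde f(a)\big)\longrightarrow-\int_a^b\xi(s)\,ds .
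\]
So $\Re f$ has at least $\frac\mu\pi|\int_a^b\xi|-o(\mu)$ distinct zeros in $[a,b]$. Subdividing the interval gives the lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nodal}}

It is enough to work near a point $x_0\in\mathcal R$. We use coordinates and regard $\xi$ as a covector. Divide $\Sigma$ into two hemispheres, containing $y_+$ and $y_-$ in their interiors. Let $Y^\pm\subset Y$ be the unions of the flow lines of Lemma~\ref{lem:phase}(ii), for $z=x_0$, through these hemispheres. Fix $q$ with $\int q=1$, and split the integrals in \eqref{eq:sum} accordingly:
\[
u=f^++f^-+f^0,\qquad f^0=O(e^{-2\epsilon_0\mu}),\qquad|f^\pm|\le C\mu^Ce^{\mu\Phi^\pm}.
\]
The three functions are holomorphic near $x_0$, and $\Phi^\pm(z)=-\inf_{Y^\pm}\Im S(z,\cdot)$. By Lemma~\ref{lem:real}, the functions $\Phi^\pm$ are smooth near $x_0$ and
\[
\Phi^\pm(x+iv)=-\dd(x)\mp\xi(x)\cdot v+O(|v|^2).
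\]
Put $f=f^++(f^-)^*+f^0$. Then $u=\Re f$ at real points, and near $x_0$
\[
\mu^{-1}\log|f(x+iv)|\le-\dd(x)-\xi(x)\cdot v+C|v|^2+o(1).
\]

Fix a unit vector $e\in\R^n$, and a small cylinder around $x_0$ made of segments $\ell$ parallel to $e$. Put $\Theta_\mu(\ell)=\int_\ell|\mu^{-1}\log|u|+\dd|$. By Theorem~\ref{thm:indiv}, every subsequence has a further subsequence along which $\sum_\mu\Theta_\mu$ is integrable in $\ell$. Along it, Lemma~\ref{lem:1D} applies on almost every $\ell$.

By Jensen's formula and \eqref{eq:upper}, the number of zeros of $u$ in the middle half of $\ell$ is at most $C\mu(1+\Theta_\mu(\ell))$. We may thus integrate in $\ell$ by dominated convergence. Let $\mathbf N$ be the Euclidean unit normal of the nodal set, which is defined $\mathcal H^{n-1}$-almost everywhere. For continuous $\chi_0$ supported near $x_0$, the area formula gives
\[
\frac1\mu\int_{\{u=0\}}\chi_0\,|\mathbf N\cdot e|\,d\mathcal H^{n-1}\longrightarrow\frac1\pi\int\chi_0\,|\xi\cdot e|\,dx,
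\]
where both measures are Euclidean.

Taking for $e$ the coordinate vectors shows that the nodal measure is locally $O(\mu)$. The functions $\mathbf N\mapsto|\mathbf N\cdot e|$ span a dense subspace of the even continuous functions on the sphere, by injectivity of the cosine transform \cite[Sec.~3.5]{Sc}. So we may replace $\chi_0(x)|\mathbf N\cdot e|$ by any continuous function of $(x,\mathbf N)$, supported near $x_0$, which is even and homogeneous of degree one in the covector $\mathbf N$.

In this homogeneous form, passing from the Euclidean metric to that of $\Omega$ multiplies both integrands by the volume density. Since $|\xi|=|\nabla\dd|$, the theorem follows.\qed

\begin{thebibliography}{99}

\bibitem{BdM} L. Boutet de Monvel. Convergence dans le domaine complexe des s\'eries de fonctions propres. \emph{C. R. Acad. Sci. Paris S\'er. A-B} 287 (1978), A855--A856.

\bibitem{DHN} T. Daud\'e, B. Helffer, F. Nicoleau. Exponential localization of Steklov eigenfunctions on warped product manifolds: the flea on the elephant phenomenon. arXiv:2103.13889.

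\bibitem{DP} V. Donnay, C. Pugh. Anosov geodesic flows for embedded surfaces. \emph{Ast\'erisque} 287 (2003), 61--69.

\bibitem{GT} J. Galkowski, J. A. Toth. Pointwise bounds for Steklov eigenfunctions. \emph{J. Geom. Anal.} 29 (2019), 142--193.

\bibitem{GT2} J. Galkowski, J. A. Toth. Lower bounds for Steklov eigenfunctions. arXiv:2112.11415.

\bibitem{HK} B. Helffer, A. Kachmar. Semi-classical edge states for the Robin Laplacian. \emph{Mathematika} 68 (2022).

\bibitem{HL} P. D. Hislop, C. V. Lutzer. Spectral asymptotics of the Dirichlet-to-Neumann map on multiply connected domains in $\R^d$. \emph{Inverse Problems} 17 (2001), 1717--1741.

\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators}, I and III. Springer, 1983 and 1985.

\bibitem{Le} G. Lebeau. A proof of a result of L. Boutet de Monvel. In \emph{Algebraic and Analytic Microlocal Analysis}. Springer, 2018.

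\bibitem{MN} C. B. Morrey, L. Nirenberg. On the analyticity of the solutions of linear elliptic systems of partial differential equations. \emph{Comm. Pure Appl. Math.} 10 (1957), 271--290.

\bibitem{PST} I. Polterovich, D. A. Sher, J. A. Toth. Nodal length of Steklov eigenfunctions on real-analytic Riemannian surfaces. \emph{J. Reine Angew. Math.} 754 (2019), 17--47.

\bibitem{Sc} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge University Press, 2014.

\bibitem{Sj} J. Sj\"ostrand. Singularit\'es analytiques microlocales. \emph{Ast\'erisque} 95 (1982).

\bibitem{St} M. B. Stenzel. On the analytic continuation of the Poisson kernel. \emph{Manuscripta Math.} 144 (2014).

\bibitem{Su} T. Sunada. Quantum ergodicity. In \emph{Progress in Inverse Spectral Geometry}. Birkh\"auser, 1997.

\bibitem{Ta} M. E. Taylor. \emph{Partial Differential Equations II}, 2nd ed. Springer, 2011.

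\bibitem{WaZ} X. Wang, C. Zhang. A few sharp estimates of harmonic functions with applications to Steklov eigenfunctions. arXiv:2412.13955.

\bibitem{WuZ} J. Wunsch, M. Zworski. The FBI transform on compact $C^\infty$ manifolds. \emph{Trans. Amer. Math. Soc.} 353 (2001), 1151--1167.

\bibitem{Z1} S. Zelditch. Complex zeros of real ergodic eigenfunctions. \emph{Invent. Math.} 167 (2007), 419--443.

\bibitem{Z2} S. Zelditch. Pluri-potential theory on Grauert tubes of real analytic Riemannian manifolds, I. In \emph{Spectral Geometry}, Proc. Sympos. Pure Math. 84 (2012), 299--339.

\end{thebibliography}
\end{document}
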